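# Harmonic persistent homology by counting equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Cox proved that harmonic persistent homology subspaces and harmonic barcodes are stable, and that the harmonic representative of a simple bar maximizes relative essential content. We give short proofs of these theorems from the definitions. The main observation is that a harmonic persistent homology subspace is the image, under a fixed linear map, of the solution space of a linear system in which each simplex controls one equation. This also halves the stability constant, to its optimal value. For barcodes we obtain a smaller constant and correct an intermediate inequality. The inequality on essential content becomes an exact identity.

## 1. Introduction

This paper is about the two main results of Basu and Cox [1] on *harmonic persistent homology*: its stability, and its relation to essential simplices.

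### 1.1. Background on persistent homology

A filtration is an increasing family of subcomplexes $K_t$ of a finite simplicial complex $K$. As $t$ grows, homology classes appear and later vanish or merge with older ones. The barcode records these events as intervals, called bars. We refer to [5] for the general theory.

### 1.2. Associating cycles to bars

A bar has many representing cycles. With real coefficients, an inner product on chains gives a way to choose among them, because each quotient space can be replaced by an orthogonal complement. In this way [1] realizes persistent homology groups and bars as subspaces of the chain space. A bar of multiplicity one, called a *simple* bar, becomes a line. The non-zero vectors of that line are its *harmonic representatives*.

### 1.3. Harmonic and essential

A simplex is *essential* for a simple bar if no representative of the bar avoids it [3, 1]. The *relative essential content* of a representative $z$ is the length of its essential part divided by the length of $z$. By [1, §4], a harmonic representative $z_0$ maximizes this ratio.

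#### 1.3.1. Our result

Theorem 4.2 states that
$$\operatorname{content}(z)=\operatorname{content}(z_0)\cdot|\cos\angle(z,z_0)|.$$
The proof compares $z$ and $z_0$ along the line joining them. It avoids the characterization of essential simplices, and the analysis of supports of projected chains, used in [1].

### 1.4. Example

We illustrate the identity on an example from [1]. Take the edges $a=[0,1]$, $b=[1,2]$, $c=[0,2]$, $d=[0,3]$, $e=[2,3]$, and let $d,e$ enter after the triangle $[0,1,2]$. Up to scale, the representatives of the resulting bar are
$$z_0+\lambda(a+b-c),\qquad\text{where } z_0=a+b+2c-3d+3e .$$
The essential edges are $d$ and $e$, and the squared content is $18/(24+3\lambda^2)$. Only the denominator depends on $\lambda$.

### 1.5. Stability of harmonic persistent homology and harmonic barcodes

Let $f,g$ be functions on $K$ that induce filtrations. Let $\varepsilon$ be the sum of $|f(\sigma)-g(\sigma)|$ over the simplices of dimensions $p$ and $p+1$. The stability theorems of [1] bound, in terms of $\varepsilon$, Grassmann distances between the subspaces attached to $f$ and $g$ in dimension $p$.

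#### 1.5.1. Our results

We prove the following bounds.

| Subspaces compared | Bound in [1] | Bound here |
|---|---|---|
| Harmonic homology (Theorems 2.3, 3.5) | $\frac\pi2\varepsilon^{1/2}$ | $\frac\pi2\varepsilon^{1/2}$ |
| Harmonic persistent homology (Theorem 3.6) | $\pi\varepsilon$ | $\frac\pi2\varepsilon$ (optimal) |
| Terminal subspaces of bars (Theorem 3.9) | $\frac{\pi^3}{2}\varepsilon$ | $\pi^2\varepsilon$ |
| Initial subspaces of bars (Theorem 3.9) | none | $\pi^2\varepsilon$ |

For the second row, [1] introduces two intermediate subspaces. It then uses the triangle inequality for the Grassmann distance, a lemma on ranks of projections, and the first row. For the third row it adds a perturbation estimate for principal angles, based on interlacing of singular values. We need none of these steps. The first two rows each follow from one application of Lemma 2.4, and the last two from a direct count.

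The barcode theorem of [1] also displays an intermediate inequality between the second and third rows. That inequality is false with the printed constant (Example 3.10). Proposition 3.11 gives a sharp replacement, which is not needed for any bound in the table.

### 1.6. Prior and related work

Harmonic chains go back to Eckmann [4], and the distance we use is due to Ye and Lim [10]. The definitions and the theorems reproved here come from [1]. So do three ideas:

- counting equations to compare the harmonic homology of two complexes;
- cancelling a coefficient of a representative, as in the proof of Theorem 4.2;
- the angle estimate that we sharpen in Proposition 3.11.

Our main addition is the auxiliary unknown in the system (3.3). It lets the equation count handle persistence directly.

Counts of changed simplices are known to control persistent Betti numbers [7], and sums of changes in filtration values control Wasserstein distances between barcodes [11]. Gülen, Mémoli and Wan [6] attach subspaces to bars at the chain level and prove stability for an edit distance. Hou, Parsa and Wang [8] prove stability of a different harmonic barcode. The classical minimum-norm property of harmonic cycles underlies our Theorem 4.2. It is also used in [2] to compare individual coefficients in dimension one. Rask [9] proves an analogue of the content theorem by following the argument of [1].

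Section 2 treats harmonic homology and contains the counting lemma. Section 3 proves the stability theorems for filtrations, and Section 4 proves the theorem on essential content. No result of [1] is assumed.

## 2. Harmonic homology

### 2.1. Simplicial complex

Fix a finite simplicial complex $K$ and an integer $p\ge0$. We write $K^{[q]}$ for the set of $q$-simplices. The real chain space $C_q(K)$ has $K^{[q]}$ as an orthonormal basis, and $x_\sigma$ is the coefficient of $\sigma$ in a chain $x$. The cycles $Z_p(L)$ and boundaries $B_p(L)$ of a subcomplex $L$ are regarded as subspaces of $C_p(K)$. For subspaces $W\subset V$ we put $V\ominus W=V\cap W^\perp$.

### 2.2. Representing homology classes by harmonic chains

**Definition 2.1.** The *harmonic homology subspace* of $L$ is $\mathcal H_p(L)=Z_p(L)\ominus B_p(L)$.

### 2.3. Stability of harmonic homology subspaces

**Definition 2.2** (Grassmann distance). Let $A,A'$ be subspaces of a Euclidean space, of dimensions $k\le k'$. Their *principal angles* $\theta_1,\dots,\theta_k\in[0,\pi/2]$ have as cosines the singular values of the orthogonal projection $A\to A'$. We set
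$$d(A,A')=d(A',A)=\Big(\frac{\pi^2}{4}(k'-k)+\sum_{i=1}^k\theta_i^2\Big)^{1/2}.$$

**Theorem 2.3** (Stability of harmonic homology). *For subcomplexes $K_1,K_2$ of $K$, put*
$$\Delta_{ij}=\operatorname{card}(K_i^{[p]}\setminus K_j)+\operatorname{card}(K_j^{[p+1]}\setminus K_i).$$
*Then*
$$d(\mathcal H_p(K_1),\mathcal H_p(K_2))\le\frac\pi2\max(\Delta_{12},\Delta_{21})^{1/2}.$$

We first prove the counting lemma.

**Lemma 2.4.** *Let $S,S'$ be the solution spaces of two homogeneous linear systems in the same finitely many real unknowns. Suppose that each system has at most $m$ scalar equations that are absent from the other. Then, for any linear map $\Phi$ into a Euclidean space,*
$$d(\Phi S,\Phi S')^2\le\frac{\pi^2}{4}m .$$

*Proof.* Adding the missing equations to either system cuts out $S\cap S'$, which therefore has codimension at most $m$ in both $S$ and $S'$. So $I=\Phi(S\cap S')$ has codimension at most $m$ in both $\Phi S$ and $\Phi S'$. The orthogonal projection between these two spaces fixes $I$, so at least $\dim I$ principal angles vanish. Bounding the others by $\pi/2$ gives
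$$d(\Phi S,\Phi S')^2\le\frac{\pi^2}{4}\big(\max(\dim\Phi S,\dim\Phi S')-\dim I\big)\le\frac{\pi^2}{4}m.\qquad\square$$

*Proof of Theorem 2.3.* The space $\mathcal H_p(K_i)$ consists of the $x\in C_p(K)$ satisfying
$$\partial x=0,\qquad x_\sigma=0\ \ (\sigma\in K^{[p]}\setminus K_i),\qquad\langle x,\partial\tau\rangle=0\ \ (\tau\in K_i^{[p+1]}).$$
At most $\Delta_{ij}$ of the equations for $K_j$ are absent from those for $K_i$. Apply Lemma 2.4 with $\Phi$ the identity. $\square$

## 3. Harmonic persistent homology and harmonic barcodes of a filtration

### 3.1. Persistent homology and barcodes

Let $\mathcal F=(K_t)_{t\in T}$ be a filtration indexed by a totally ordered set. Write $Z_t=Z_p(K_t)$ and $B_t=B_p(K_t)$, and put
$$Z_{<s}=\sum_{s'<s}Z_{s'},\qquad B_{<t}=\sum_{t'<t}B_{t'}.$$
Empty sums are zero, and $t=\infty$ is allowed in $B_{<t}$.

**Definition 3.1** (Bars). For $s\in T$ and $t\in T\cup\{\infty\}$ with $s<t$, put
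$$W^{s,t}=Z_s\cap(Z_{<s}+B_{<t}),\qquad V^{s,t}=\begin{cases}Z_s\cap(Z_{<s}+B_t)&\text{if }t\in T,\\ Z_s&\text{if }t=\infty.\end{cases}$$
Thus $B_s\subset W^{s,t}\subset V^{s,t}\subset Z_s$. If $\mu^{s,t}=\dim V^{s,t}/W^{s,t}$ is positive, then $(s,t,\mu^{s,t})$ is a *bar*. It is *simple* if $\mu^{s,t}=1$.

This is the definition of [1], written for cycles. Indeed, the class of $z\in Z_s$ in $\mathrm H_p(K_t)$ comes from $\mathrm H_p(K_{s'})$ exactly when $z\in Z_{s'}+B_t$. In the notation of [1, §4], the pair $(V^{s,t},W^{s,t})$ is $(\widetilde M_p^{s,t},\widetilde N_p^{s,t})$ for finite $t$, and $(Z_s,\widetilde M_p^{s,\infty})$ for $t=\infty$.

### 3.2. Harmonic persistent homology and harmonic barcodes

**Definition 3.2.** For $s\le t$ in $T$, let $\mathfrak i^{s,t}$ be the orthogonal projection from $\mathcal H_p(K_s)$ to $B_t^\perp$, or equivalently to $\mathcal H_p(K_t)$. Its image $\mathcal H^{s,t}(\mathcal F)$ is the *harmonic persistent homology subspace*. For $s<t\le\infty$, the *initial harmonic subspace* is
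$$\mathcal P^{s,t}(\mathcal F)=(V^{s,t}\ominus B_s)\ominus(W^{s,t}\ominus B_s).$$

**Proposition 3.3.** *We have*
$$\mathcal H^{s,t}=(Z_s+B_t)\ominus B_t,\qquad\mathcal P^{s,t}=V^{s,t}\ominus W^{s,t}.\tag{3.1}$$

*Proof.* Since $B_s\subset B_t$, we have $\mathcal H_p(K_s)+B_t=Z_s+B_t$. Projecting to $B_t^\perp$ gives the first formula. The second holds because $W^{s,t}=B_s\oplus(W^{s,t}\ominus B_s)$. $\square$

In [1], the two spaces defining $\mathcal P^{s,t}$ are described through the preimages $(\mathfrak i^{s,t'})^{-1}(\mathcal H^{s',t'})$. By (3.1), such a preimage equals $\mathcal H_p(K_s)\cap(Z_{s'}+B_{t'})$, so the definitions agree.

### 3.3. Harmonic persistent homology spaces of filtrations induced by functions

A function $f:K\to\mathbb R$ is *admissible* if $f(\sigma)<f(\tau)$ whenever $\sigma$ is a proper face of $\tau$. Its sublevel sets $K_{f\le t}$ then form a filtration $\mathcal F_f$.

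**Notation 3.4.** For admissible $f,g$, put
$$\|f-g\|_1^{(q)}=\sum_{\sigma\in K^{[q]}}|f(\sigma)-g(\sigma)|,\qquad\varepsilon=\|f-g\|_1^{(p)}+\|f-g\|_1^{(p+1)}.$$
Let $m_q(t)$ count the $q$-simplices lying in exactly one of $K_{f\le t}$ and $K_{g\le t}$. A simplex $\sigma$ is counted while $t$ lies between $f(\sigma)$ and $g(\sigma)$, so
$$\int_{\mathbb R}\big(m_p(t)+m_{p+1}(t)\big)\,dt=\varepsilon.\tag{3.2}$$

**Theorem 3.5.** *For admissible $f,g$,*
$$\Big(\int_{\mathbb R}d\big(\mathcal H_p(K_{f\le t}),\mathcal H_p(K_{g\le t})\big)^2\,dt\Big)^{1/2}\le\frac\pi2\,\varepsilon^{1/2}.$$

*Proof.* By Theorem 2.3, the integrand is at most $\frac{\pi^2}{4}(m_p(t)+m_{p+1}(t))$. Now use (3.2). $\square$

**Theorem 3.6** (Stability of harmonic persistent homology). *For admissible $f,g:K\to[0,1]$,*
$$\operatorname{dist}(f,g):=\int_0^1\!\!\int_0^t d\big(\mathcal H^{s,t}(\mathcal F_f),\mathcal H^{s,t}(\mathcal F_g)\big)\,ds\,dt\le\frac\pi2\,\varepsilon.$$

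*Proof.* By (3.1), $\mathcal H^{s,t}(\mathcal F_f)$ is the image, under $\Phi(x,y)=x+\partial y$, of the set of $(x,y)\in C_p(K)\oplus C_{p+1}(K)$ satisfying $\partial x=0$ and
$$\begin{aligned}x_\sigma&=0&&\text{for }\sigma\in K^{[p]}\text{ with }f(\sigma)>s,\\ y_\tau&=0&&\text{for }\tau\in K^{[p+1]}\text{ with }f(\tau)>t,\\ \langle x+\partial y,\partial\tau\rangle&=0&&\text{for }\tau\in K^{[p+1]}\text{ with }f(\tau)\le t.\end{aligned}\tag{3.3}$$
Each simplex contributes at most one equation to (3.3). Hence the systems for $f$ and $g$ each have at most $m=m_p(s)+m_{p+1}(t)$ equations absent from the other. By Lemma 2.4, and since $m$ is a non-negative integer,
$$d\big(\mathcal H^{s,t}(\mathcal F_f),\mathcal H^{s,t}(\mathcal F_g)\big)\le\frac\pi2\sqrt m\le\frac\pi2\big(m_p(s)+m_{p+1}(t)\big).$$
By (3.2), the integral of the right side over the whole unit square is $\frac\pi2\varepsilon$. $\square$

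**Remark 3.7.** The constant $\pi/2$ is optimal. Let $K$ be the boundary of a triangle and $p=1$. Let $f$ be $0$ on the vertices and $\delta$ on the edges, and obtain $g$ by raising one edge to $2\delta\le1$. Then $\varepsilon=\delta$ and $\operatorname{dist}(f,g)=\frac\pi2\delta(1-\frac32\delta)$.

### 3.4. Stability of harmonic persistent barcodes

Let $\mathcal F$ and $\mathcal G$ be filtrations indexed by $\{0,\dots,N\}$, with $N\ge1$, both ending at $K$. Let $f(\sigma)$ and $g(\sigma)$ be the indices at which $\sigma$ enters them, divided by $N$. We use Notation 3.4 for these functions. Spaces with an index $-1$ are zero.

**Definition 3.8.** The bars of a filtration are *generic* if they are simple and have distinct birth times, that is, if $\sum_{t>i}\mu^{i,t}\le1$ for all $i$ (including $t=\infty$ in the sum). For $0\le i<j\le N$, put
$$\mathcal Q^{i,j}=\mathcal H^{i,j-1}\ominus\mathcal H^{i-1,j-1}.$$
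The *terminal harmonic subspace* $\widehat{\mathcal P}^{i,j}$ is $\mathcal Q^{i,j}$ if $\mu^{i,j}>0$, and is zero otherwise.

In [1], terminal subspaces are defined for bars but summed over all pairs $i<j$. At the remaining pairs one may use either zero or the defining formula. These choices give $\widehat{\mathcal P}$ and $\mathcal Q$ respectively, and we treat both.

**Theorem 3.9** (Stability of harmonic barcodes). *Suppose that the $p$-dimensional bars of $\mathcal F$ and of $\mathcal G$ are generic. Let $X$ be any one of $\widehat{\mathcal P}$, $\mathcal Q$, $\mathcal P$. Then*
$$E(X):=\binom{N+1}{2}^{-1}\sum_{0\le i<j\le N}d\big(X^{i,j}(\mathcal F),X^{i,j}(\mathcal G)\big)^2\le\pi^2\varepsilon.$$

*Proof.* We have $\dim\mathcal P^{i,j}=\mu^{i,j}\le1$. By (3.1) and the chain $W^{i,j}\subset V^{i,j}=W^{i,j+1}\subset\dots\subset V^{i,\infty}=Z_i$, we also have
$$\dim\mathcal Q^{i,j}=\dim\frac{Z_i+B_{j-1}}{Z_{i-1}+B_{j-1}}=\dim\frac{Z_i}{W^{i,j}}=\sum_{t\ge j}\mu^{i,t}\le1.$$
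So every term of the sum is at most $\pi^2/4$.

Put $a_k=m_p(k/N)$ and $c_k=m_{p+1}(k/N)$. By (3.1), the space $X^{i,j}$ depends only on $Z_{i-1},Z_i,B_{j-1},B_j$. The $(i,j)$ term therefore vanishes if $a_{i-1}=a_i=c_{j-1}=c_j=0$. In all cases, then, it is at most
$$\frac{\pi^2}{4}(a_{i-1}+a_i+c_{j-1}+c_j).$$
When we sum over $i<j$, each $a_k$ and each $c_k$ occurs at most $2N$ times. By (3.2), $\sum_k(a_k+c_k)=N\varepsilon$. The total is thus at most $\frac{\pi^2}{2}N^2\varepsilon$, and $\binom{N+1}{2}\ge N^2/2$. $\square$

The theorem in [1, §3.4] is printed as the chain
$$E\le\frac{\pi^2}{2}\operatorname{dist}(f,g)\le\frac{\pi^3}{2}\varepsilon.$$
(The introduction of [1] displays $\varepsilon^2$ in the last term. We follow the theorem itself.) Theorem 3.9 improves the outer inequality, and Theorem 3.6 improves the second. The first needs correction.

**Example 3.10.** Let $K$ be a full triangle, $p=1$ and $N\ge4$. Let the vertices, the edges and the $2$-simplex enter at times $0,1,2$ in $\mathcal F$, and at times $0,2,3$ in $\mathcal G$. The only bars are $(1,2,1)$ and $(2,3,1)$ respectively. The only non-zero harmonic persistent homology subspaces are the lines $\mathcal H^{1,1}(\mathcal F)$ and $\mathcal H^{2,2}(\mathcal G)$. Hence
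$$E(\widehat{\mathcal P})=E(\mathcal Q)=\frac{\pi^2}{N(N+1)},\qquad\operatorname{dist}(f,g)=\frac{\pi}{2N^2}.$$
The ratio is $2\pi N/(N+1)$, which exceeds $\pi^2/2$. So the first inequality fails under both readings.

For $\mathcal Q$, this example is the worst case. We do not claim a corresponding intermediate inequality for $\widehat{\mathcal P}$.

**Proposition 3.11.** *Under the hypotheses of Theorem 3.9,*
$$E(\mathcal Q)\le\frac{2\pi N}{N+1}\operatorname{dist}(f,g).$$

*Proof.* Put $D_{i,k}=d(\mathcal H^{i,k}(\mathcal F),\mathcal H^{i,k}(\mathcal G))$. Fix $0\le i\le k<N$. As in Definition 3.8, write the two spaces $\mathcal Q^{i,k+1}$ as $A\ominus U$ and $A'\ominus U'$. Let $\alpha\le\pi/2$ be their distance, and let $\beta=d(A,A')=D_{i,k}$ and $\gamma=d(U,U')=D_{i-1,k}$.

We claim that $\alpha\le\beta+\gamma$, and may assume $\beta+\gamma<\pi/2$. Then $\dim A=\dim A'$ and $\dim U=\dim U'$, so we may also assume that both spaces $\mathcal Q^{i,k+1}$ are lines. Unit vectors of $A$ lie within distance $\sin\beta$ of $A'$, and unit vectors of $U'$ lie within distance $\sin\gamma$ of $U$. A unit vector of $A\ominus U$ therefore has components of length at most $\sin\beta$ in $A'^\perp$ and at most $\sin\gamma$ in $U'$. Since $(A'\ominus U')^\perp=A'^\perp\oplus U'$, we get
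$$\sin^2\alpha\le\sin^2\beta+\sin^2\gamma=\sin^2(\beta+\gamma)-2\sin\beta\sin\gamma\cos(\beta+\gamma)\le\sin^2(\beta+\gamma).$$
This proves the claim, and so $\alpha^2\le\frac\pi2(D_{i,k}+D_{i-1,k})$. The sum of these bounds is
$$\pi\Big(\sum_{0\le i<k<N}D_{i,k}+\frac12\sum_{0\le k<N}D_{k,k}\Big)=\pi N^2\operatorname{dist}(f,g).$$
Divide by $\binom{N+1}{2}$. $\square$

## 4. Essential simplices and harmonic representative

We return to an arbitrary filtration $\mathcal F=(K_t)_{t\in T}$. No genericity is assumed.

**Definition 4.1.** Let $b=(s,t,1)$ be a simple bar, with $t$ finite or infinite. Its set of *representatives* is $\operatorname{Rep}(b)=V^{s,t}\setminus W^{s,t}$. Its *harmonic representatives* are the non-zero vectors of $\mathcal P^{s,t}$. The set $\Sigma(b)$ of *essential simplices* consists of the $\sigma$ with $z_\sigma\ne0$ for every $z\in\operatorname{Rep}(b)$. For $z\in\operatorname{Rep}(b)$,
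$$\operatorname{content}(z)=\frac{1}{\|z\|}\Big(\sum_{\sigma\in\Sigma(b)}z_\sigma^2\Big)^{1/2}.$$

### 4.1. Relative essential content

**Theorem 4.2** (Harmonic representatives maximize relative essential content). *Let $z_0$ be a harmonic representative of a simple bar $b$. For every $z\in\operatorname{Rep}(b)$,*
$$\operatorname{content}(z)=\operatorname{content}(z_0)\cdot\frac{|\langle z,z_0\rangle|}{\|z\|\,\|z_0\|}\le\operatorname{content}(z_0).$$

*Proof.* By (3.1), $z_0$ spans $V^{s,t}\ominus W^{s,t}$. After rescaling $z$, we may therefore write $z=z_0+w$ with $w\in W^{s,t}$ and $w\perp z_0$.

Every point of the line $z_0+\mathbb Rw$ represents $b$. So the coefficient of an essential simplex never vanishes on this line, and being an affine function, it is constant. Thus $z$ and $z_0$ agree on $\Sigma(b)$, which gives
$$\operatorname{content}(z)=\operatorname{content}(z_0)\,\frac{\|z_0\|}{\|z\|}.$$
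Finally, $\langle z,z_0\rangle=\|z_0\|^2$ and $\|z_0\|\le\|z\|$. $\square$

**Remark 4.3.** If $\Sigma(b)\neq\emptyset$, the identity shows that the harmonic representatives are the only maximizers.
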